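# Sharp integrability thresholds for uniqueness of quadratic BSDEs, with and without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mocha and Westray proved that a quadratic semimartingale BSDE has a unique solution when its generator is convex and its data have exponential moments of all orders. We determine how far each hypothesis can be relaxed.

For convex generators of growth $\frac\gamma2|z|^2$, the condition $E\exp(\gamma|\xi|+\psi(|\xi|))<\infty$ guarantees uniqueness if and only if $\int^\infty\psi(x)x^{-2}dx=\infty$. In particular, uniqueness fails in the critical class. This answers a question of Delbaen, Hu and Richou.

Without convexity, exponential moments of all orders do not suffice, even for a smooth deterministic generator. If the local Lipschitz constant grows like $L|z|$, with $L\ge\gamma$, then $E\exp(e^{c|\xi|})<\infty$ guarantees uniqueness when $c>\gamma+2L$, and does not when $c<\gamma+2L$.

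## 1. Setting and results

### 1.1 Setting

We use the framework of [MW]. The filtration $(\mathcal F_t)_{t\le T}$ satisfies the usual conditions, and $\mathcal F_0$ is trivial. The process $M$ is a continuous $d$-dimensional local martingale with $d\langle M\rangle=B^\top B\,dA$. Here $B$ is predictable, and $A$ is continuous, adapted and nondecreasing, with $A_0=0$ and $A_T\le K$ for a constant $K$. We study BSDE$(F,\xi)$:

$$dY_t=Z_t^\top dM_t+dN_t-F(t,Y_t,Z_t)\,dA_t-\frac\kappa2\,d\langle N\rangle_t,\qquad Y_T=\xi .$$

In a solution, $Y$ is continuous and adapted, $Z$ is predictable, and $N$ is a continuous local martingale orthogonal to $M$ with $N_0=0$. We also require $\int_0^T(|BZ|^2+|F(\cdot,Y,Z)|)\,dA<\infty$ a.s. Write $m=Z\cdot M+N$. Since $Y$ determines $Z\cdot M$ and $N$, we often call $Y$ the solution.

The generator is predictable and continuous in $(y,z)$. Throughout, there are constants $\beta,\mu\ge0$ and $\gamma>0$, and a predictable $\alpha\ge0$ with $\int_0^T\alpha\,dA<\infty$, such that

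$$|F(t,y,z)|\le\alpha_t+\beta|y|+\frac\gamma2|B_tz|^2,\qquad|\kappa|\le\gamma, \tag{G}$$

$$F(t,y,z)-F(t,y',z)\le\mu(y-y')\quad\text{for }y\ge y'. \tag{M}$$

Both follow from Assumption 2.2 of [MW], where $\kappa=1\le\gamma$. Put

$$\bar Y_t=e^{\beta A_t}\Big(|Y_t|+\int_0^t\alpha\,dA\Big),\qquad \Xi=e^{\beta A_T}\Big(|\xi|+\int_0^T\alpha\,dA\Big).$$

A solution is **admissible** if $e^{\gamma\bar Y}$ is of class (D).

This is the class in which existence is known. If all local martingales are continuous, (G) holds and $Ee^{\gamma\Xi}<\infty$, then an admissible solution exists. This is [Y, Theorem 9] together with its a priori bound; see also [BH06], [BE] and [MW, Theorem 4.1]. We use it only for the words "exactly one" in Theorems 1 and 4.

### 1.2 Best previous results

We state these in our sign convention.

**Convex generators.** Briand and Hu [BH08] proved uniqueness under exponential moments of all orders in the Brownian case. Mocha and Westray [MW] extended this to the present setting, and Yang [Y] weakened their structural assumptions.

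In the Brownian case, Delbaen, Hu and Richou [DHR11] need only an exponential moment of some order $p>\gamma$ for $\sup(Y^++\int\alpha)$ and of some order $\varepsilon>0$ for $\sup Y^-$. See also [WLGF].

In [DHR15] the same authors treat deterministic generators with $0\le f(z)\le C+\frac\gamma2|z|^2$. They prove uniqueness in the critical class, where $e^{\gamma Y}$ and $Y$ are of class (D), provided $f$ is *strongly* convex. They leave open whether convexity alone suffices. Wang, Zhang and Fan [WZF] allow certain uniformly continuous perturbations, and still require strong convexity in the critical case.

**Non-convex generators.** For bounded data, a local Lipschitz condition gives uniqueness [K, Mo]. For unbounded data, the known results need more structure. They assume either a regular terminal functional of a diffusion [BR], or an extended convexity condition, typically satisfied by subquadratic perturbations of convex functions [FHT20, WZF, FHT26]. The non-convex case with exponential moments of all orders is the subject of Problem 5.5 in [FHT23].

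### 1.3 New results

Let $\mathcal T$ be the set of nondecreasing $\psi:[0,\infty)\to[0,\infty)$ with

$$\int_1^\infty\frac{\psi(x)}{x^2}\,dx=\infty .$$

**Theorem 1 (convex generators).** Let $F$ be convex in $z$ and let $\kappa\ge0$. Suppose that

$$E\exp\big(\gamma\Xi+\psi(\Xi)\big)<\infty\quad\text{for some }\psi\in\mathcal T .$$

Then there is at most one admissible solution, and exactly one if all local martingales are continuous.

Moreover, let $F\le F'$ and $\xi\le\xi'$. An admissible solution $Y$ satisfies $Y\le Y'$ for every solution $Y'$ of BSDE$(F',\xi')$ such that $\sup_t(Y'_t)^-$ has an exponential moment of some positive order.

The hypothesis of [MW] corresponds to $\psi(x)=px$ for every $p$. An exponential moment of one order above $\gamma$ corresponds to $\psi(x)=\varepsilon x$. Theorem 1 allows, for example, $\psi(x)=x/\log(e+x)$.

For nonnegative generators, the two tails of $\xi$ can be separated. They then interact through a composition. Call $\psi:[0,\infty)\to[0,\infty)$ a *gauge* if it is continuous, concave, nondecreasing and not identically zero, with $\psi(0)=0$.

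**Theorem 2 (two tails).** Let $F$ be convex in $z$ with $0\le F\le C_0+\frac\gamma2|Bz|^2$, and let $\kappa\ge0$. Let $\psi_\pm$ be gauges such that

$$E\exp\big(\gamma\xi^++\psi_+(\xi^+)\big)+E\exp\psi_-(\xi^-)<\infty,\qquad \xi^-\in L^p\text{ for some }p>1. \tag{1}$$

If $\psi_+\circ\psi_-\in\mathcal T$, there is at most one solution with $e^{\gamma Y}$ and $Y^-$ of class (D).

Both integral tests are optimal, and a single generator shows this. In our counterexamples, $T=1$, $M=W$ is a one-dimensional Brownian motion with its own filtration, $A_t=t$, $N=0$ and $\alpha=\beta=0$. Thus $\Xi=|\xi|$.

**Theorem 3 (optimality of Theorems 1 and 2).** Let $\gamma=1$ and

$$f(z)=\sup_{j\in\mathbb Z}\big(2^jz-2^{2j-1}\big).$$

This function is convex and satisfies $0\le f(z)\le z^2/2$.

* **(a)** For every nondecreasing $\psi\ge0$ outside $\mathcal T$, there is $\xi$ with $E\exp(|\xi|+\psi(|\xi|))<\infty$ for which BSDE$(f,\xi)$ has two distinct admissible solutions. In addition, $\xi^-$ has exponential moments of all orders.
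* **(b)** For all gauges with $\psi_+\circ\psi_-\notin\mathcal T$, there is $\xi$ satisfying (1) for which BSDE$(f,\xi)$ has two distinct solutions with $e^Y$ and $Y^-$ of class (D).

So the question of [DHR15] has a negative answer. As an example of the two-tail test, let $\psi_+(x)\sim x/\log^ax$ and $\psi_-(x)\sim x/\log^bx$ with $a,b\ge0$. Then (1) guarantees uniqueness exactly when $a+b\le1$.

We next remove convexity altogether.

**Theorem 4 (non-convex generators).** Suppose that, for constants $\lambda\ge0$ and $L\ge\gamma$,

$$|F(t,y,z)-F(t,y,z')|\le\Big(\lambda\sqrt{\alpha_t}+L\max(|B_tz|,|B_tz'|)\Big)|B_t(z-z')|, \tag{2}$$

and that

$$E\exp\big(e^{c\,\Xi}\big)<\infty\quad\text{for some }c>\gamma+2L. \tag{3}$$

Then there is at most one admissible solution, and exactly one if all local martingales are continuous.

Moreover, if $(F',\xi')$ satisfies (G) and (3), with $F\le F'$ and $\xi\le\xi'$, then admissible solutions satisfy $Y\le Y'$.

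Condition (2) is the local Lipschitz condition already assumed in [MW, Assumption 2.2(iv)].

**Theorem 5 (optimality of Theorem 4).** Let $0<\gamma\le L$ and $0<c<\gamma+2L$. There exist $f\in C^\infty(\mathbb R)$ with

$$|f(z)|\le\frac\gamma2z^2,\qquad|f'(z)|\le L|z|,\qquad\sup|f''|<\infty,$$

and $\xi$ such that BSDE$(f,\xi)$ has two distinct solutions. Both satisfy

$$E\exp\big(e^{c\sup_t|Y_t|}\big)<\infty,$$

and for both, $\int_0^1Z_t^2dt$ has an exponential moment of some positive order.

In particular, the uniqueness theorems of [BH08] and [MW] become false if convexity is simply dropped. We do not decide the endpoint $c=\gamma+2L$, and we do not treat stability.

**Credit for methods.** Changing measure along a subgradient and estimating relative entropy are ideas of [DHR11]. In the Brownian case, the martingale property of that density in the critical class is [DHR15, Proposition 3.1]. Lemma 6 adapts the weak-tail criterion for uniform integrability of [AGY]. Section 5.2 uses the Azéma–Yor identity [AY].

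## 2. Two lemmas

We write $dU\succeq dV$ if $U-V$ is nondecreasing. The letter $C$ denotes a constant that may change from line to line. We suppress the time argument of $F$.

Let $Y$ and $Y'$ solve BSDE$(F,\xi)$ and BSDE$(F',\xi')$, where $F\le F'$ and $\xi\le\xi'$. Set

$$\delta=Y-Y',\qquad\delta^*=\sup_t\delta_t^+,\qquad\Delta=e^{\mu A}\delta^+,\qquad u=1_{\{\delta>0\}}\cdot(m-m').$$

A continuous local martingale $\Lambda$ with $\Lambda_0=0$ is a *linearization* if

$$d\langle u,\Lambda\rangle\succeq1_{\{\delta>0\}}\Big[\big(F(Y,Z)-F(Y,Z')\big)dA+\frac\kappa2\,d\big(\langle N\rangle-\langle N'\rangle\big)\Big]. \tag{4}$$

On $\{\delta>0\}$, condition (M) gives $F(Y,Z)-F'(Y',Z')\le F(Y,Z)-F(Y,Z')+\mu\delta$. Hence, for any linearization, Tanaka's formula yields

$$d\Delta\succeq e^{\mu A}\big(du-d\langle u,\Lambda\rangle\big),\qquad\Delta_T=0. \tag{5}$$

**Lemma 6.** Let $\Lambda$ be a linearization such that $D=\mathcal E(\Lambda)$ is a martingale, and let $Q=D_TP$. If $\liminf_{x\to\infty}xQ(\delta^*>x)=0$, then $Y\le Y'$.

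*Proof.* We have $Q\sim P$. By (5) and Girsanov's theorem, $\Delta$ is a continuous local $Q$-submartingale. Fix $t$ and $x>0$, and let $\rho=\inf\{s\ge t:\Delta_s>x\}\wedge T$. On $\{\Delta_t\le x\}$, the process $\Delta$ is bounded by $x$ on $[t,\rho]$. Since $\Delta_T=0$,

$$E^Q[\Delta_t;\Delta_t\le x]\le E^Q[\Delta_\rho;\Delta_t\le x]\le xQ(\delta^*>e^{-\mu K}x).$$

Letting $x\to\infty$ along a suitable sequence gives $\Delta_t=0$. Continuity finishes the proof. ∎

**Lemma 7.** Let $Y$ be admissible and put $X=Y+\int_0^\cdot(\alpha+\beta|Y|)\,dA$. For every convex nondecreasing $\Phi\ge0$ and every stopping time $\tau\le T$,

$$\Phi(e^{\gamma\bar Y_\tau})\le E\big[\Phi(e^{\gamma\Xi})\mid\mathcal F_\tau\big],\qquad E\,\Phi(e^{\gamma X_\tau})\le E\,\Phi(e^{\gamma\Xi}). \tag{6}$$

*Proof.* By (G) and Tanaka's formula,

$$d\bar Y\succeq e^{\beta A}\Big(\operatorname{sgn}(Y)\,dm-\frac\gamma2d\langle m\rangle\Big),$$

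where $\operatorname{sgn}$ takes the values $\pm1$. Since $e^{\beta A}\ge1$, Itô's formula shows that $e^{\gamma\bar Y}$ is a local submartingale. It is of class (D), so it is a submartingale. Jensen's inequality gives the first claim.

By the definition of $\bar Y$,

$$X_\tau\le e^{-\beta A_\tau}\bar Y_\tau+\int_0^\tau\beta e^{-\beta A_s}\bar Y_s\,dA_s .$$

The weights on the right are adapted and have total mass one. Apply Jensen's inequality to $x\mapsto\Phi(e^{\gamma x})$, then the first claim, then the optional projection theorem. This gives the second claim. ∎

## 3. Convex generators

We use three elementary facts about $\mathcal T$.

* It is closed under $\psi\mapsto a\psi(b\,\cdot)$ for $a,b>0$.
* It is closed under $\psi\mapsto\min(\psi(x),ax)$. Indeed, either the minimum eventually equals $\psi$, or $\psi(x_n)\ge ax_n$ for some $x_n\to\infty$. In the second case, each interval $[x_n,2x_n]$ contributes at least $a/2$ to the integral.
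* A nondecreasing $\psi\ge0$ outside $\mathcal T$ is $o(x)$, because $\psi(x)/x\le\int_x^\infty\psi(v)v^{-2}dv$.

Theorems 1 and 2 both follow from the next comparison principle. We keep the notation of Section 2.

**Proposition 8.** Let $F$ be convex in $z$ and let $0\le\kappa\le\gamma$. Let $a$ be predictable with $\int_0^T|a|\,dA<\infty$ and

$$F(t,Y_t,z)\le a_t+\frac\gamma2|B_tz|^2\quad\text{for all }z.$$

Put $X=Y+\int_0^\cdot a\,dA$. Suppose that $e^{\gamma X}$ is of class (D) and that, for some $\chi\in\mathcal T$,

$$E\big[e^{\gamma X_T};\ \delta^*\ge x\big]\le Ce^{-\chi(x)}\qquad(x\ge1). \tag{7}$$

Then $Y\le Y'$.

*Proof.* **Step 1: a linearization.** Let $p_t$ be the subgradient of least norm of $F(t,Y_t,\cdot)$ at $Z_t$. It is predictable. For all $z$,

$$F(Y,Z)+p^\top(z-Z)\le a+\frac\gamma2|Bz|^2 .$$

Hence $p\perp\ker B$, so $p=B^\top Bb$ for a predictable $b$. Taking $z=b/\gamma$ gives

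$$\frac{|Bb|^2}{2\gamma}\le a+(Bb)^\top BZ-F(Y,Z). \tag{8}$$

Young's inequality then shows that $\int_0^T|Bb|^2dA<\infty$. Put $\Lambda=b\cdot M+\kappa N$ and $D=\mathcal E(\Lambda)$. Condition (4) follows from the subgradient inequality and the identity

$$\langle N\rangle-\langle N'\rangle=2\langle N,N-N'\rangle-\langle N-N'\rangle .$$

**Step 2: an entropy inequality.** Put $S=\gamma X-\log D$ and $\hat m=\gamma m-\Lambda$. Direct calculation gives

$$dS=d\hat m-d\langle\hat m,\Lambda\rangle+\gamma\Big(a+(Bb)^\top BZ-F(Y,Z)-\frac{|Bb|^2}{2\gamma}\Big)dA+\frac{\kappa(\gamma-\kappa)}2d\langle N\rangle .$$

The last two terms are nonnegative, by (8) and $0\le\kappa\le\gamma$. Let

$$\tau_n=\inf\{t:\langle m\rangle_t+\langle\Lambda\rangle_t+|S_t-S_0|\ge n\}\wedge T,\qquad Q_n=D_{\tau_n}P .$$

Then $P(\tau_n<T)\to0$, and $S^{\tau_n}$ is a bounded $Q_n$-submartingale. For bounded $\mathcal F_{\tau_n}$-measurable $G$, Jensen's inequality gives

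$$E^{Q_n}G+\gamma Y_0\le E^{Q_n}[G+S_{\tau_n}]\le\log E^{Q_n}e^{G+S_{\tau_n}}=\log Ee^{G+\gamma X_{\tau_n}}. \tag{9}$$

First take $G=k1_{\{\tau_n<T\}}$. By the class (D) property, the right side of (9) tends to $\log Ee^{\gamma X_T}$, which does not depend on $k$. Since $k$ is arbitrary, $Q_n(\tau_n<T)\to0$. Thus $ED_T\ge Q_n(\tau_n=T)\to1$, and $D$ is a martingale. Put $Q=D_TP$.

Next take $G=(G_0\wedge k)1_{\{\tau_n=T\}}$, where $G_0\ge0$ is $\mathcal F_T$-measurable. Letting $n\to\infty$ and then $k\to\infty$ gives

$$E^QG_0\le\log Ee^{G_0+\gamma X_T}-\gamma Y_0 . \tag{10}$$

**Step 3: the integral test.** After enlarging $C$, (7) holds for all $x\ge0$. Since $\chi$ is nondecreasing, it follows that $E[e^{\gamma X_T};\chi(\delta^*)>v]\le Ce^{-v}$ for all $v\ge0$. Therefore (10) with $G_0=\chi(\delta^*)/2$ gives $E^Q\chi(\delta^*)<\infty$.

Suppose that $Q(\delta^*>x)\ge\varepsilon/x$ for some $\varepsilon>0$ and all $x\ge x_0$. Stochastic domination would give

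$$E^Q\chi(\delta^*)\ge\varepsilon\int_{x_0}^\infty\chi(x)x^{-2}dx=\infty,$$

a contradiction. Hence $\liminf_{x\to\infty}xQ(\delta^*>x)=0$, and Lemma 6 applies. ∎

To verify (7), we use the following inequality, valid for any random variable $\eta$ and any real $v$:

$$E[e^{\gamma\eta};\delta^*\ge x]\le E(e^{\gamma\eta}-e^{\gamma v})^++e^{\gamma v}P(\delta^*\ge x). \tag{11}$$

Also, if $e^{\gamma Y}$ is of class (D), stopping at level $x$ gives $P(\sup Y\ge x)\le Ce^{-\gamma x}$.

**Proof of Theorem 1.** If $Y'$ is admissible, then $\sup|Y'|$ has an exponential tail. It therefore suffices to prove the comparison statement.

Take $a=\alpha+\beta|Y|$. Lemma 7 with $\Phi(r)=(r-e^{\gamma v})^+$ gives, for all $v\ge0$ and all stopping times $\tau\le T$,

$$E(e^{\gamma X_\tau}-e^{\gamma v})^+\le E[e^{\gamma\Xi};\Xi\ge v]\le Ce^{-\psi(v)} .$$

Since $\psi$ is unbounded, $e^{\gamma X}$ is of class (D).

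Because $\delta^*\le\sup Y^++\sup(Y')^-$, there is $\varepsilon>0$ with $P(\delta^*\ge x)\le Ce^{-2\gamma\varepsilon x}$. Apply (11) with $\eta=X_T$ and $v=\varepsilon x$. This gives (7) with

$$\chi(x)=\min\big(\psi(\varepsilon x),\gamma\varepsilon x\big)\in\mathcal T .$$

Proposition 8 concludes the proof. ∎

**Proof of Theorem 2.** Let $Y,Y'$ be two solutions in the stated class, and take $a=C_0$. Then $X-Y$ is bounded, so $e^{\gamma X}$ is of class (D).

Since $F\ge0$ and $\kappa\ge0$, the process $(Y')^-$ is a local submartingale. It is of class (D), so $(Y'_t)^-\le E[\xi^-\mid\mathcal F_t]$. For $x\ge1$, the inequalities of Doob and Hölder give

$$P\big(\sup(Y')^-\ge x/2\big)\le\frac4xE(\xi^--x/4)^+\le CP(\xi^-\ge x/4)^{1-1/p}\le Ce^{-(1-1/p)\psi_-(x)/4}.$$

The last step uses $\psi_-(x/4)\ge\psi_-(x)/4$. We also have $P(\sup Y\ge x/2)\le Ce^{-\gamma x/2}$, and $\psi_-(x)\le\psi_-(1)x$ for $x\ge1$. Hence, for some $\varepsilon\in(0,1)$,

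$$P(\delta^*\ge x)\le Ce^{-2\gamma\varepsilon\psi_-(x)}\qquad(x\ge1).$$

Apply (11) with $\eta=\xi$ and $v=\varepsilon\psi_-(x)$. By (1) and the concavity of $\psi_+$,

$$E[e^{\gamma\xi};\delta^*\ge x]\le Ce^{-\varepsilon\psi_+(\psi_-(x))}+Ce^{-\gamma\varepsilon\psi_-(x)} .$$

Since $\psi_+(v)\le C(1+v)$, condition (7) holds with $\chi$ a small positive multiple of $\psi_+\circ\psi_-$. Thus $Y\le Y'$, and symmetry gives equality. ∎

## 4. Non-convex generators: proof of Theorem 4

It suffices to prove comparison, and we may assume that (3) holds for both equations with the same $c$. Choose $L_1>L$ and $k$ with

$$\gamma+2L_1<k<c.$$

We show that the linearizing measure has entropy at most $CR^2e^{kR}$ up to the time the solutions reach size $R$. Under $P$, they reach that size with probability at most $C\exp(-e^{cR})$. Comparing the two bounds will give the hypothesis of Lemma 6.

**Step 1: a linearization.** Let $v=Z-Z'$, and set

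$$b=1_{\{\delta>0,\ Bv\ne0\}}\frac{F(Y,Z)-F(Y,Z')}{|Bv|^2}\,v,\qquad\Lambda=b\cdot M+\frac\kappa2\,1_{\{\delta>0\}}\cdot(N+N').$$

By (2),

$$|Bb|\le1_{\{\delta>0\}}\big(L|BZ|+L|Bv|+\lambda\sqrt\alpha\big).$$

So $\Lambda$ is well defined, and (4) holds with equality. Put $D=\mathcal E(\Lambda)$ and

$$\Gamma=\langle u\rangle+\int_0^\cdot(\alpha+|Y|)\,dA .$$

Write $\frac12(N+N')=N-\frac12(N-N')$ and recall that $|\kappa|\le L$. The Young and Kunita–Watanabe inequalities give, as measures,

$$d\langle\Lambda\rangle\le L_1^2\,d\langle m\rangle+C\,d\Gamma, \tag{12}$$

$$|d\langle m,\Lambda\rangle|\le\frac{L_1}2d\langle m\rangle+\frac1{2L_1}d\langle\Lambda\rangle\le L_1d\langle m\rangle+C\,d\Gamma . \tag{13}$$

**Step 2: entropy up to an exit time.** For $R>\max(1,|Y_0|,|Y'_0|)$, define

$$\sigma_R=\inf\{t:\bar Y_t\vee\bar Y'_t\ge R\}\wedge T,$$

$$\tau_n=\sigma_R\wedge\inf\{t:\langle m\rangle_t+\langle m'\rangle_t+\langle\Lambda\rangle_t\ge n\},\qquad Q_n=D_{\tau_n}P.$$

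The constants below depend on neither $n$ nor $R$.

On $[0,\tau_n]$, the processes $|Y|$, $|Y'|$ and $\int\alpha\,dA$ are bounded by $R$, and $0\le\Delta\le2Re^{\mu K}$. By (5),

$$d\Delta^2\succeq2\Delta e^{\mu A}\big(du-d\langle u,\Lambda\rangle\big)+d\langle u\rangle .$$

The first term, stopped at $\tau_n$, is a $Q_n$-martingale. Therefore $E^{Q_n}\langle u\rangle_{\tau_n}\le CR^2$, and so

$$E^{Q_n}\Gamma_{\tau_n}\le CR^2. \tag{14}$$

Let $\tilde m=m-\langle m,\Lambda\rangle$. By (G) and (13), the variation of $Y-\tilde m$ is bounded by $(L_1+\gamma/2)\,d\langle m\rangle+C\,d\Gamma$. Itô's formula gives

$$d\cosh(kY)\succeq k\sinh(kY)\,d\tilde m+\cosh(kY)\Big[\frac k2(k-\gamma-2L_1)\,d\langle m\rangle-C\,d\Gamma\Big].$$

Stop at $\tau_n$ and take $Q_n$-expectations. Since $1\le\cosh(kY)\le e^{kR}$, (14) yields $E^{Q_n}\langle m\rangle_{\tau_n}\le CR^2e^{kR}$. By (12),

$$E[D_{\tau_n}\log D_{\tau_n}]=\tfrac12E^{Q_n}\langle\Lambda\rangle_{\tau_n}\le CR^2e^{kR}.$$

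Thus $(D_{\tau_n})_n$ is uniformly integrable, and $Q^R=D_{\sigma_R}P$ is a probability measure. By Fatou's lemma, its relative entropy with respect to $P$ is at most $CR^2e^{kR}$.

**Step 3: removing the exit time.** The function $\Phi(r)=\exp(r^{c/\gamma})$ is convex and increasing. Lemma 7, applied to both solutions, and Doob's inequality give

$$P(\sigma_R<T)\le C\exp(-e^{cR}).$$

Use the entropy inequality $E^{Q^R}G\le E[D_{\sigma_R}\log D_{\sigma_R}]+\log Ee^G$ with $G=e^{cR}1_{\{\sigma_R<T\}}$. Since $Ee^G\le1+C$, we obtain

$$Q^R(\sigma_R<T)\le CR^2e^{-(c-k)R}.$$

Consequently $ED_T\ge Q^R(\sigma_R=T)\to1$, so $D$ is a martingale. The measure $Q=D_TP$ agrees with $Q^R$ on $\mathcal F_{\sigma_R}$. Hence

$$RQ(\delta^*>2R)\le RQ^R(\sigma_R<T)\longrightarrow0 .$$

Lemma 6 gives $Y\le Y'$. ∎

## 5. The counterexamples

### 5.1 A deterministic change of time

Fix $\vartheta\ge2$. Put $\sigma(t)=\vartheta^j$ on $[1-2^{-j},1-2^{-j-1})$ for $j\ge0$, and let $s(t)=\int_0^t\sigma^2$. Then $s$ maps $[0,1)$ bijectively onto $[0,\infty)$. The formula $w_{s(t)}=\int_0^t\sigma\,dW$ defines a Brownian motion $w$ in the time-changed filtration.

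Let $f(0)=0$. Suppose that $\tau$ is an a.s. finite stopping time in that filtration, and that on $[0,\tau]$

$$dy=z\,dw-f(z)\,ds,\qquad f(\vartheta^jz_s)=\vartheta^{2j}f(z_s)\quad\text{for all }j\ge0, \tag{15}$$

where $z$ is bounded and predictable. Define

$$Y_t=y_{s(t)\wedge\tau},\qquad Z_t=\sigma(t)z_{s(t)}1_{\{s(t)\le\tau\}},\qquad Y_1=y_\tau .$$

Then $(Y,Z)$ solves BSDE$(f,y_\tau)$ on $[0,1]$, and $\int_0^1Z^2dt=\int_0^\tau z^2ds<\infty$. It therefore suffices to construct two solutions of (15) that differ at $0$ and agree at $\tau$.

### 5.2 Proof of Theorem 3

We have $f(z)=\frac12z^2-\frac12\operatorname{dist}(z,\{2^j:j\in\mathbb Z\})^2$. Hence

$$f(2z)=4f(z),\qquad f(z)=0\ \text{ for }z\le0,\qquad f(z)=z-\tfrac12\ \text{ on }[\tfrac34,\tfrac32].$$

Take $\vartheta=2$, so that the scaling condition in (15) always holds. In case (a), write $\psi_+=\psi$.

**Auxiliary functions.** Let $H:[0,\infty)\to[0,\infty)$ be nondecreasing, unbounded and $1$-Lipschitz, with $H(0)=0$, and suppose that

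$$\chi(x):=\psi_+(H(x)+1)\quad\text{is not in }\mathcal T. \tag{16}$$

We choose $H$ at the end of the proof. Define

$$\Psi(x)=\Big(\int_x^{x+1}\big(\chi(v)+\sqrt v\big)\,dv-k_0\Big)^+,\qquad g(x)=\int_x^\infty\frac{d\Psi(v)}v\quad(x\ge1).$$

The function $\Psi$ is continuous, nondecreasing, unbounded and $o(x)$, and $\Psi\ge\chi-k_0$. By dominated convergence, we can fix $k_0$ so large that $\int_1^\infty\Psi(v)v^{-2}dv\le\frac18$. Integration by parts then gives $0\le g\le\frac18$.

**Two auxiliary processes.** We construct continuous processes $(V,\ell)$ in stages $k=1,2,\dots$, and stop them at the first zero $\tau$ of $V$. Stage $k$ starts from $(V,\ell)=(k,H(k))$ and has two phases.

* *Phase I.* Run $dV=dw-ds$ and $d\ell=dw-\frac12ds$ until $\ell=H(k+1)$ or $V=0$.
* *Phase II.* Run $dV=dw$ and $d\ell=0$ until $V\in\{0,k+1\}$.

During Phase I, $\ell-V$ is nondecreasing. Thus

$$V\le k+\ell-H(k)\le k+1,$$

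so Phase II starts with $V\in[0,k+1]$. Each phase ends in finite time a.s.

Let $V^*$ be the running maximum of $V$. During stage $k$ we have $k\le V^*\le k+1$. Consequently

$$-V^*\le\ell\le H(V^*)+1,\qquad\text{and}\qquad\ell\ge V\ \text{ if }H(x)\equiv x. \tag{17}$$

The process $e^\ell$ is a positive local martingale, so stage $k$ is reached with probability at most $e^{H(1)-H(k)}$. Hence only finitely many stages occur, $\tau<\infty$ a.s., and

$$P(V^*_\tau\ge x)\le Ce^{-H(x)}. \tag{18}$$

**The two solutions.** Put

$$y=\ell-\Psi(V^*)-g(V^*)V,\qquad y'=y-\frac V8 .$$

We have $dg(x)=-d\Psi(x)/x$, and $V^*$ increases only when $V=V^*$. Therefore

$$d\big(\Psi(V^*)+g(V^*)V\big)=g(V^*)\,dV .$$

Thus each of $y$ and $y'$ has differential $d\ell-h\,dV$, with $h=g(V^*)$ and $h=g(V^*)+\frac18$ respectively. In both cases $0\le h\le\frac14$.

In Phase I, this differential equals $z\,dw-(z-\frac12)\,ds$ with $z=1-h\in[\frac34,1]$. In Phase II, it equals $z\,dw$ with $z=-h\le0$. So both processes satisfy (15). They differ by $\frac18$ at time $0$ and have the common terminal value

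$$\xi=\ell_\tau-\Psi(V^*_\tau).$$

**Upper tails.** Let $\rho\le\tau$ be a stopping time. Then $y_\rho\le\ell_\rho-\Psi(V^*_\rho)$ and $y_\rho\le V^*_\rho+1$. Hence, for $x\ge1$,

$$E[e^{y_\rho};y_\rho\ge x]\le e^{H(1)-\Psi(x-1)} .$$

It follows that $e^y$, and therefore $e^{y'}$, is of class (D).

By (17), $\psi_+(\xi^+)\le\chi(V^*_\tau)\le\Psi(V_\tau^*)+k_0$. Thus $\xi+\psi_+(\xi^+)\le\ell_\tau+k_0$, which gives

$$E\exp\big(\xi^++\psi_+(\xi^+)\big)<\infty. \tag{19}$$

For the lower tails we use

$$y\ge y'\ge\ell-\frac V4-\Psi(V^*). \tag{20}$$

**Proof of (a).** Take $H(x)=x$. Then (16) holds. By (17) and (20), both solutions are bounded below by $-\Psi(V^*_\tau)$. By (18) and $\Psi(x)=o(x)$, the variable $\Psi(V^*_\tau)$ has exponential moments of all orders. So both solutions are admissible, and $\xi^-$ has exponential moments of all orders. Together with (19) and $\psi(x)=o(x)$, this proves (a).

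**Proof of (b).** The ratio $\psi_-(x)/x$ is nonincreasing. If its limit is positive, then $\psi_+\notin\mathcal T$, and (a) with $\psi=\psi_+$ provides the example.

Otherwise, put

$$H(x)=\big(4\psi_-(x)+4\log(1+x)-k_1\big)^+ .$$

The slope of the concave function inside the brackets tends to zero. Hence $H$ is $1$-Lipschitz for large $k_1$. By subadditivity of $\psi_+$,

$$\chi(x)\le4\psi_+(\psi_-(x))+C\log(1+x)+C,$$

so (16) holds.

By (17) and (20), both solutions are bounded below by $-2V^*_\tau-C$. By (18), $Ee^{H(V_\tau^*)/2}<\infty$, and hence

$$E\big[(1+V^*_\tau)^2e^{2\psi_-(V^*_\tau)}\big]<\infty .$$

Thus the suprema of the negative parts of both solutions are in $L^2$. Subadditivity of $\psi_-$ gives $Ee^{\psi_-(\xi^-)}<\infty$. With (19), this proves (b). ∎

### 5.3 Proof of Theorem 5

Choose $a\in(0,\gamma/2)$, $q\in(0,L)$ and $\nu>1$ such that

$$c\nu<r:=2(a+q).$$

**The generator.** Choose $z_0\in(q/L,1)$ so close to $1$ that $h:=a+q(1-z_0)<\gamma z_0^2/2$. Then choose $\gamma'<\gamma$ with $h<\gamma'z_0^2/2$. Set

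$$\varphi_0(z)=\begin{cases}\big(h-\frac{\gamma'}2(z_0^2-z^2)\big)^+,&0\le z\le z_0,\\[2pt]\big(a-q(z-1)\big)^+,&z\ge z_0.\end{cases}$$

This function is Lipschitz and has compact support in $(0,\infty)$. It satisfies $0\le\varphi_0\le\gamma'z^2/2$ and $|\varphi_0'|\le\max(\gamma',q/z_0)\,z$ a.e., where $\max(\gamma',q/z_0)<L$.

Convolution with a sufficiently narrow even mollifier gives $\varphi\in C_c^\infty(0,\infty)$ with $0\le\varphi\le\gamma z^2/2$ and $|\varphi'|\le Lz$. It also satisfies $\varphi(1+v)=a-qv$ for $|v|\le\eta$, for some small $\eta\in(0,1)$.

Take $\vartheta\ge2$ so large that the sets $\vartheta^j\operatorname{supp}\varphi$ are disjoint, and define

$$f(z)=\operatorname{sgn}(z)\sum_{j\ge0}\vartheta^{2j}\varphi(\vartheta^{-j}|z|).$$

Then $f$ is smooth and satisfies the three bounds in the theorem. Moreover,

$$f\big(\pm\vartheta^j(1+v)\big)=\pm\vartheta^{2j}(a-qv)\qquad(j\ge0,\ |v|\le\eta). \tag{21}$$

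**The first solution.** For $n\ge0$, let $\rho_n=\inf\{s:w_s-as=-n\}$. These times are a.s. finite and tend to infinity. On the $n$-th cycle $[\rho_{n-1},\rho_n)$, $n\ge1$, put

$$U_s=n+w_s-as,\qquad y_s=(-1)^n\big(U_s-\tfrac12\big).$$

In each cycle, $U$ is nonnegative and runs from $1$ to $0$. So $y$ is continuous, and $dy=(-1)^n(dw-a\,ds)$ on the $n$-th cycle. By (21), $y$ satisfies (15) with $z=(-1)^n$.

**The second solution.** Let $p_n=p_1n^{-\nu}$, normalized by $(e^r-1)\sum_{n\ge1}p_n=\frac14$. Put $G_s=\exp(qw_s+q^2s/2)$. On the $n$-th cycle, define

$$J=\frac G4+p_n\big(e^{rU}-1\big)+(e^r-1)\sum_{i>n}p_i .$$

All three terms are nonnegative. The process $J$ is continuous at each $\rho_n$, and $J_0=\frac12$. Since $r/2-a=q$, Itô's formula gives

$$dJ=\zeta\,(dw+q\,ds),\qquad\zeta=\frac{qG}4+rp_ne^{rU}.$$

Let $\tau=\inf\{s:J_s=1\}$. It is finite a.s., because $G_s\to\infty$. On $[0,\tau]$,

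$$G\le4,\qquad p_ne^{rU}\le1+p_1. \tag{22}$$

Hence $\zeta$ is bounded there. Choose a constant $\varepsilon>0$ with $\varepsilon\zeta\le\eta$ on $[0,\tau]$, and set

$$y'=y-\varepsilon(1-J).$$

On the $n$-th cycle, with $v=(-1)^n\varepsilon\zeta$,

$$dy'=(-1)^n(1+v)\,dw-(-1)^n(a-qv)\,ds .$$

By (21), $y'$ also satisfies (15). We have $y'_\tau=y_\tau=:\xi$, while $y_0-y_0'=\varepsilon/2$. Also $|y-y'|\le\varepsilon$ on $[0,\tau]$.

**Integrability.** Let $n_\tau$ be the index of the cycle containing $\tau$. Since

$$G_s^{-1/2}=\mathcal E(-qw/2)_s\,e^{-q^2s/8},$$

optional stopping gives $\theta:=EG_{\rho_1}^{-1/2}<1$. By the strong Markov property, $G_{\rho_n}$ is a product of $n$ independent copies of $G_{\rho_1}$. Thus (22) yields

$$P(n_\tau>n)\le P(G_{\rho_n}\le4)\le2\theta^n .$$

The second bound in (22) gives $e^{rU}\le Cn_\tau^\nu$ on $[0,\tau]$. Therefore

$$\exp\Big(c\sup_{s\le\tau}\big(|y_s|\vee|y'_s|\big)\Big)\le Cn_\tau^{c\nu/r}.$$

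Since $c\nu/r<1$ and $n_\tau$ has a geometric tail, the right side has exponential moments of all orders. This proves the double exponential bound for both solutions.

Finally, $P(\tau>s)\le P(G_s\le4)\le2e^{-q^2s/8}$. Both solutions satisfy $\int_0^1Z^2dt\le4\tau$, so this integral has an exponential moment of positive order. ∎

## References

[AGY] J. Azéma, R. F. Gundy, M. Yor, Sur l'intégrabilité uniforme des martingales continues, *Séminaire de Probabilités XIV*, Lecture Notes in Math. 784 (1980).

[AY] J. Azéma, M. Yor, Une solution simple au problème de Skorokhod, *Séminaire de Probabilités XIII*, Lecture Notes in Math. 721 (1979).

[BE] P. Barrieu, N. El Karoui, Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs, *Ann. Probab.* 41 (2013), 1831–1863.

[BH06] P. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal value, *Probab. Theory Related Fields* 136 (2006), 604–618.

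[BH08] P. Briand, Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions, *Probab. Theory Related Fields* 141 (2008), 543–567.

[BR] P. Briand, A. Richou, On the uniqueness of solutions to quadratic BSDEs with non-convex generators, arXiv:1801.00157.

[DHR11] F. Delbaen, Y. Hu, A. Richou, On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions, *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011), 559–574.

[DHR15] F. Delbaen, Y. Hu, A. Richou, On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions: the critical case, *Discrete Contin. Dyn. Syst.* 35 (2015), 5273–5283.

[FHT20] S. Fan, Y. Hu, S. Tang, On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions, *C. R. Math.* 358 (2020), 227–235.

[FHT23] S. Fan, Y. Hu, S. Tang, 1D nonlinear backward stochastic differential equations: a unified theory and applications, arXiv:2309.06233.

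[FHT26] S. Fan, Y. Hu, S. Tang, Systems of quadratic BSDEs with unbounded terminal data, arXiv:2611.29271.

[K] M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, *Ann. Probab.* 28 (2000), 558–602.

[Mo] M.-A. Morlais, Quadratic BSDEs driven by a continuous martingale and applications to the utility maximization problem, *Finance Stoch.* 13 (2009), 121–150.

[MW] M. Mocha, N. Westray, Quadratic semimartingale BSDEs under an exponential moments condition, arXiv:1101.2582.

[WLGF] Y. Wang, X. Li, C. Gu, S. Fan, On the existence and uniqueness of unbounded solutions to quadratic BSDEs with convex generators, arXiv:2401.17560.

[WZF] Y. Wang, Y. Zhang, S. Fan, On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case, arXiv:2409.13463.

[Y] H. Yang, Lipschitz-quadratic regularization for quadratic semimartingale BSDEs, arXiv:1508.01693.
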